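\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\parskip\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\bO}{\boldsymbol{\mathcal O}_{\bf n}}
\newcommand{\bd}{\partial_{\bf n}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\AB}{\Aut({\bf B_n})}
\newcommand{\Herm}{\operatorname{Herm}}
\newcommand{\Prob}{\operatorname{Prob}}
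\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Amenable actions on Cuntz algebras]{Holomorphic automorphisms of noncommutative polyballs act amenably on Cuntz algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The group $\AB$ of free holomorphic automorphisms of the regular polyball ${\bf B_n}$, ${\bf n}=(n_1,\ldots,n_k)$, acts on the tensor product of Cuntz algebras $\bO=\cO_{n_1}\otimes\cdots\otimes\cO_{n_k}$. For $k=1$ this is Voiculescu's action of $U(1,n)$ on $\cO_n$ by linear fractional transformations. We prove that this action is amenable. The group itself is not amenable and, if all $n_i\geq2$, the algebra is simple and has no invariant commutative $C^*$-subalgebra other than the scalars.

The main step is the construction of an equivariant unital positive map
$$
\Theta:C(\Sp_{n_1}\times\cdots\times\Sp_{n_k})\to Z(\bO^{**})
$$
from the continuous functions on the distinguished boundary of the scalar polyball to the center of the bidual. It follows that a locally compact group acting through $\AB$ acts amenably on $\bO$ if and only if it acts amenably on this product of spheres.

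As applications, we show that the multiples of the universal model are the only homogeneous tuples of doubly commuting row isometries which generate a factor. If all $n_i\ge2$, the crossed product of $\bO$ by any discrete subgroup of $\AB$ is a Kirchberg algebra. Combining our theorem with the classification of Gabe and Szab\'o, we find that every amenable outer action on $\cO_2$ of a torsion-free discrete subgroup of $PU(1,2)$, and every amenable outer action on $\cO_n$ of a countable free group, is cocycle conjugate to an action by linear fractional transformations.
\end{abstract}

\maketitle

\section*{Contents}
{\it

\quad Introduction

\begin{enumerate}
\item[1.] Linear fractional automorphisms of Cuntz algebras and defect maps
\item[2.] A covariant kernel with values in the center
\item[3.] Completely monotone kernels and measures on the sphere
\item[4.] The boundary map and amenability of the action of $\AB$
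\item[5.] Homogeneous row isometries
\item[6.] Crossed products and classification of the actions of discrete groups
\end{enumerate}

\quad References

}

\bigskip

\section*{Introduction}

The free holomorphic automorphisms of the noncommutative regular polyballs were determined by Popescu in \cite{Po-polyball}, after the work of Voiculescu \cite{Vo}, of Davidson and Pitts \cite{DP}, and of Popescu \cite{Po-ball} on the noncommutative ball. They form a Lie group, which acts on the Hardy algebra of the polyball, on its Cuntz-Toeplitz algebra, and on a tensor product of Cuntz algebras. The first two actions are implemented by a projective representation on Fock space and are well understood. For the ball, Shamovich \cite{Sh} has recently shown that, up to inner automorphisms, the Hardy algebra has no other automorphisms. Much less is known about the third action, although for the ball it dates from 1985 (see \cite{Vo}, \cite{CE}).

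In noncommutative function theory, the Cuntz algebra $\cO_n$ \cite{Cu} replaces the algebra of continuous functions on the unit sphere of $\CC^n$. The sphere is the Furstenberg boundary of the automorphism group of the ball \cite{Fu}, and much of its usefulness in rigidity theory and operator algebras comes from the fact that the group acts on it amenably (see \cite{Zi}, \cite{AD2}). The goal of this paper is to prove that the noncommutative boundary has the same property.

Fix ${\bf n}=(n_1,\ldots,n_k)\in\NN^k$. The regular polyball ${\bf B_n}(\cH)$ consists of the $k$-tuples $(X_1,\ldots,X_k)$ of strict row contractions $X_i=(X_{i,1},\ldots,X_{i,n_i})$ on a Hilbert space $\cH$ such that entries of different rows commute and
$$
(id-\Phi_{X_1})\circ\cdots\circ(id-\Phi_{X_k})(I)>0,\qquad\text{where}\quad \Phi_{X_i}(T):=\sum_jX_{i,j}TX_{i,j}^*.
$$
Its universal model ${\bf S}$ is the tuple of left creation operators on a tensor product of $k$ full Fock spaces. Let $\Sp_n$ be the unit sphere of $\CC^n$, put $\cO_1:=C(\TT)$, and set
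$$
\bO:=\cO_{n_1}\otimes\cdots\otimes\cO_{n_k},\qquad \bd:=\Sp_{n_1}\times\cdots\times\Sp_{n_k}.
$$
By \cite[Theorems 3.6 and 6.3]{Po-polyball}, the free holomorphic automorphism group is
$$
\AB\simeq\big(PU(1,n_1)\times\cdots\times PU(1,n_k)\big)\rtimes\Sigma,
$$
where $\Sigma$ is the group of permutations of $\{1,\ldots,k\}$ which preserve ${\bf n}$. It acts on $\bd$ and, by \cite[Corollary 4.6]{Po-polyball}, on $\bO$. On a single factor, the automorphisms are given on the row $s=(s_1,\ldots,s_n)$ of generators by
$$
s\mapsto(a+sb)^{-1}(c+sD),\qquad \begin{pmatrix}a&c\\ b&D\end{pmatrix}\in U(1,n).
$$

We recall the definition of amenability, which is due to Anantharaman-Delaroche \cite{AD1} for discrete groups and to Buss, Echterhoff, and Willett \cite{BEW} in general. All locally compact groups below are second countable. Let $\alpha$ be an action of such a group $H$ on a unital $C^*$-algebra $A$. A function $h:H\to A$ is {\it of positive type} if the matrix $[\alpha_{g_i}(h(g_i^{-1}g_j))]_{i,j}$ is positive for every finite family $\{g_i\}\subset H$. Call $h$ a {\it test function} if, in addition, it is norm continuous, has compact support, and $\|h(e)\|\le1$. An action on a compact space $X$ is {\it amenable} if some net of test functions $H\to C(X)$ converges to $1$ in norm, uniformly on compact subsets of $H$ (see \cite{AD2}). Let $A''_\alpha$ be the von Neumann algebra generated by $A$ in the universal covariant representation; it equals $A^{**}$ when $H$ is discrete. The action $\alpha$ is {\it amenable} if some net of test functions with values in the center $Z(A''_\alpha)$ converges to $1$ ultraweakly, uniformly on compact subsets of $H$.

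Since the definition involves a center, it is not obvious that a non-amenable group can act amenably on a simple $C^*$-algebra. The first examples were found by Suzuki \cite{Su1}, and further ones by Suzuki \cite{Su2} and by Ozawa and Suzuki \cite{OS}. Amenable outer actions of discrete groups on Kirchberg algebras were then classified by Gabe and Szab\'o \cite{GS}. To our knowledge, the known examples on simple algebras were all built for the purpose, by feeding an amenable action on a space into an inductive limit or a Pimsner type construction. Our main result shows that Voiculescu's action, which is older than the notion, is an example:
\begin{center}
{\it the action of $\AB$ on $\bO$ is amenable for every ${\bf n}\in\NN^k$.}
\end{center}
When all $n_i\ge2$, there is no invariant commutative subalgebra from which amenability could be inherited (Proposition \ref{no-comm}). The sphere has to be found in the bidual.

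In Section 1, we attach to each Hermitian matrix $B$ of size $1+n$ the map
$$
L_B(x):=\sum_{i,j=0}^nB_{ij}s_ixs_j^*,\qquad x\in\cO_n,\quad s_0:=1.
$$
If $J:=\operatorname{diag}(1,-1,\ldots,-1)$ and $W$ is small and positive definite, then $L_{J+W}$ is, up to a conjugation, the defect map of a point of the open noncommutative ball, and its inverse is completely positive.

In Section 2, we study the solution $x$ of the equation $L_{J+W}(x)=L_Y(1)$. Averaging the canonical endomorphism of $\cO_n$ is a standard way to produce central sequences, but that endomorphism depends on a choice of origin in the ball. The equation above performs a similar averaging and is exactly covariant under $U(1,n)$. Passing to the limit, we obtain a covariant kernel with values in $Z(\cO_n^{**})$ which is completely monotone in $W$.

In Section 3, we show that such a kernel determines, in an affine and equivariant way, a probability measure on the sphere. The Bernstein representation of the kernel gives a measure and a velocity field on a compact convex set of matrices. They satisfy a stationarity identity of the type found in the work of Schwartzman \cite{Sc} and Sullivan \cite{Sul} on asymptotic cycles. The measure is not covariant a priori. We correct it by a time change defined by an invariant quadratic form, and the stationarity identity shows that no mass is lost.

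In Section 4, we construct an equivariant unital positive map $\Theta:C(\bd)\to Z(\bO^{**})$ (Theorem \ref{boundary}). We deduce that a locally compact group acting through $\AB$ acts amenably on $\bO$ if and only if it acts amenably on $\bd$ (Theorem \ref{main}). In particular, for every closed subgroup of $\AB$, the full and reduced crossed products coincide and are nuclear.

In Section 5, we turn to tuples which are unitarily equivalent to their images under holomorphic automorphisms. The universal model has this property by \cite[Theorem 3.9]{Po-polyball}. We prove a converse: a tuple of doubly commuting row isometries which generates a factor and has this property is a multiple of ${\bf S}$.

In Section 6, we show that, when all $n_i\geq2$, the discrete subgroups of $\AB$ act within the scope of the Gabe-Szab\'o theorem, and thus provide explicit models for the actions classified there. For instance, the two automorphisms of $\cO_2$ given by
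\begin{equation*}
s_1\mapsto(1\pm i+is_1)^{-1}\big((1\mp i)s_1-i\big),\qquad s_2\mapsto(1\pm i+is_1)^{-1}s_2
\end{equation*}
generate an amenable outer action of the free group of rank two, and every such action on $\cO_2$ is cocycle conjugate to this one.

The classification results of Section 6 concern discrete groups only. We do not determine which non-discrete closed subgroups of $\AB$ satisfy the additional absorption hypothesis that \cite{GS} requires for them.

\bigskip

\section{Linear fractional automorphisms of Cuntz algebras and defect maps}

In this section, we write the action in homogeneous coordinates and introduce a family of defect maps on which $U(1,n)$ acts by matrix congruence.

Fix $n\geq1$ and let $s=(s_1,\ldots,s_n)$ be the row of generators of $\cO_n$, so that $s^*s=I_n$ and $ss^*=1$. Put $s_0:=1$, and let $e_0,\ldots,e_n$ be the standard basis of the space $\CC^{1+n}$ of columns. Define
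$$
\ell(v):=\sum_{i=0}^nv_is_i,\qquad v\in\CC^{1+n}.
$$
We have $\|\sum_{i\ge1}v_is_i\|^2=\sum_{i\ge1}|v_i|^2$. Hence, if $v^*Jv>0$, then $\ell(v)$ is invertible, and its inverse lies in the closed algebra generated by $s_0,\ldots,s_n$.

The group $U(1,n)$ consists of the matrices $g$ with $g^*Jg=J$ or, equivalently, $gJg^*=J$. For a row contraction $X$, set
$$
\varphi_g(X):=(a+Xb)^{-1}(c+XD),\qquad g=\begin{pmatrix}a&c\\ b&D\end{pmatrix}\in U(1,n),
$$
where $a$ is a scalar. These maps are exactly the free holomorphic automorphisms of the noncommutative ball (see \cite{Po-ball}, \cite{DP}). Since $\varphi_{gh}=\varphi_h\circ\varphi_g$, we identify the automorphism group with $PU(1,n)$ through $g\mapsto\varphi_g^{-1}$. Points of $\Sp_n$ are row vectors, and we write $g\cdot\zeta:=\varphi_g^{-1}(\zeta)$. Thus $(1,g\cdot\zeta)$ is proportional to $(1,\zeta)g^{-1}$. The action on $C(\Sp_n)$ is $(g\cdot f)(\zeta):=f(g^{-1}\cdot\zeta)$.

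For $\zeta\in\Sp_n$, the {\it Cuntz state} $\omega_\zeta$ is the unique state of $\cO_n$ such that
\begin{equation}\label{cuntz}
\omega_\zeta(s_ix)=\zeta_i\,\omega_\zeta(x),\qquad x\in\cO_n,\ i\in\{1,\ldots,n\}.
\end{equation}
It is also the only state which takes the value $1$ at the isometry $t:=\sum_i\bar\zeta_is_i$. Indeed, the cyclic vector $\Omega$ of such a state satisfies $t\Omega=\Omega$, so that $s_i^*\Omega=\bar\zeta_i\Omega$. In particular, $\omega_\zeta$ is pure.

The next result is due to Voiculescu \cite{Vo}. We include a proof in our notation.

\begin{proposition}\label{action}
There is a continuous action $\alpha$ of $PU(1,n)$ on $\cO_n$ such that $\alpha_g(s)=\varphi_g(s)$, that is,
\begin{equation}\label{alpha}
\alpha_g(\ell(v))=d_g^{-1}\ell(gv),\qquad\text{where}\quad d_g:=\ell(ge_0).
\end{equation}
Moreover, $\omega_\zeta\circ\alpha_g=\omega_{g^{-1}\cdot\zeta}$ for all $\zeta\in\Sp_n$.
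\end{proposition}

\begin{proof}
From $g^*Jg=J$ we get $|a|^2=1+b^*b$ and $D^*D=I_n+c^*c$. Hence $d_g=a+sb$ is invertible and $\|cD^{-1}\|<1$. It follows that $c+sD=s(I_n+s^*cD^{-1})D$ is an invertible $1\times n$ matrix over $\cO_n$. From $gJg^*=J$ we get
$$
(a+sb)(a+sb)^*-(c+sD)(c+sD)^*=1-ss^*=0.
$$
Therefore $\varphi_g(s)$ is an invertible co-isometry, and its entries satisfy the Cuntz relations. This defines a unital endomorphism $\alpha_g$ satisfying \eqref{alpha}. Since
$$
\alpha_g\alpha_h(\ell(v))=\big(d_g^{-1}\ell(ghe_0)\big)^{-1}d_g^{-1}\ell(ghv)=\alpha_{gh}(\ell(v)),
$$
we have an action. It is continuous on the generators, and scalar matrices act trivially. By \eqref{cuntz}, $\omega_\zeta(yx)=\omega_\zeta(y)\omega_\zeta(x)$ whenever $y$ is in the closed algebra generated by $s_0,\ldots,s_n$. Taking for $y$ the entries of $\varphi_g(s)$, we see that $\omega_\zeta\circ\alpha_g$ satisfies \eqref{cuntz} with $\varphi_g(\zeta)$ in place of $\zeta$.
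\end{proof}

In the case of a polyball, $(g_1,\ldots,g_k)$ acts on $\bO$ by $\alpha_{g_1}\otimes\cdots\otimes\alpha_{g_k}$, and $\Sigma$ permutes the tensor factors. We denote this action by $\alpha$ as well. For $\zeta=(\zeta^1,\ldots,\zeta^k)\in\bd$, let $\omega_\zeta:=\omega_{\zeta^1}\otimes\cdots\otimes\omega_{\zeta^k}$, which is a pure state. By Proposition \ref{action},
\begin{equation}\label{E}
E:\bO\to C(\bd),\qquad E(x)(\zeta):=\omega_\zeta(x),
\end{equation}
is an equivariant unital completely positive map. Our task is to find an equivariant map in the opposite direction.

Until Section 4, we work with a single factor $\cO_n$. Let $\Herm$ be the real vector space of Hermitian matrices $B=[B_{ij}]_{i,j=0}^n$, and let $\cP\subset\Herm$ be the open cone of positive definite matrices. For $B\in\Herm$, define
$$
L_B:\cO_n\to\cO_n,\qquad L_B(x):=\sum_{i,j=0}^nB_{ij}\,s_ixs_j^*.
$$
Note that $\|L_B\|\le(n+1)^2\|B\|$. Let $\rho(x):=\sum_{i=1}^ns_ixs_i^*$ be the canonical endomorphism.

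\begin{lemma}\label{L}
The following statements hold for $B\in\Herm$ and $x\in\cO_n$.
\begin{enumerate}
\item[(i)] If $B\geq0$, then $L_B$ is completely positive.
\item[(ii)] $L_J=id-\rho$, $L_J(1)=0$, and $L_I(1)=2$.
\item[(iii)] $\alpha_g(L_B(x))=d_g^{-1}\,L_{gBg^*}(\alpha_g(x))\,(d_g^{-1})^*$ for $g\in U(1,n)$.
\item[(iv)] $\omega_\zeta(L_B(x))=(1,\zeta)B(1,\zeta)^*\,\omega_\zeta(x)$ for $\zeta\in\Sp_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $L_{vv^*}(x)=\ell(v)x\ell(v)^*$, and every $B\in\Herm$ is a real linear combination of matrices $vv^*$, with positive coefficients if $B\ge0$. This gives (i), and reduces (iii) and (iv) to \eqref{alpha} and \eqref{cuntz}. Item (ii) follows from $ss^*=1$.
\end{proof}

For $B=J$, item (iii) is a form of the familiar transformation rule for the defect under an automorphism of the ball (see \cite{Po-ball}, \cite[Theorem 3.9]{Po-polyball}).

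\begin{lemma}\label{inverse}
If $W\in\cP$ and $\|W\|<1$, then $L_{J+W}$ is invertible and its inverse is completely positive.
\end{lemma}

\begin{proof}
Write $W=\begin{pmatrix}w&y^*\\ y&W'\end{pmatrix}$, where $w>0$ is a scalar, $\|y\|<1$, and $\|W'\|<1$. Completing the square, we obtain $J+W=vv^*-B$, where
$$
v:=\frac1{\sqrt{1+w}}\begin{pmatrix}1+w\\ y\end{pmatrix},\qquad
B:=\begin{pmatrix}0&0\\0&I_n-W'+(1+w)^{-1}yy^*\end{pmatrix}\geq0.
$$
Since $v^*Jv>0$, the element $\ell(v)$ is invertible. Consequently,
$$
L_{J+W}(x)=\ell(v)\big(x-\Phi(x)\big)\ell(v)^*,\qquad \Phi(x):=\ell(v)^{-1}L_B(x)(\ell(v)^{-1})^*,
$$
and $\Phi$ is completely positive. If $W\geq\delta I$ with $\delta>0$, Lemma \ref{L} gives $L_{J+W}(1)=L_W(1)\geq2\delta$. Hence $1-\Phi(1)$ is positive and invertible, and $\|\Phi\|=\|\Phi(1)\|<1$. The inverse of $L_{J+W}$ is therefore the completely positive map
$x\mapsto\sum_{m\geq0}\Phi^m\big(\ell(v)^{-1}x(\ell(v)^{-1})^*\big)$.
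\end{proof}

The map $\Phi$ above is $\Phi_X$ for a strict row contraction $X$ with entries in $\cO_n$. Thus $L_{J+W}$ is a conjugate of the defect map at $X$, and $X$ tends to the boundary point $s$ as $W\to0$.

\bigskip

\section{A covariant kernel with values in the center}

In this section, we invert the defect maps of Section 1 and let $W$ tend to zero along rays. The limit is central, and it retains the positivity and the covariance of the resolvents.

For $W\in\cP$ with $\|W\|<1$ and $Y\in\Herm$, define the self-adjoint element
$$
u(W,Y):=L_{J+W}^{-1}\big(L_Y(1)\big)\in\cO_n.
$$
It is linear in $Y$ and smooth in $W$. We write $\partial_B$ for the derivative with respect to $W$ in the direction $B$.

\begin{lemma}\label{u}
The function $u$ has the following properties.
\begin{enumerate}
\item[(i)] $u(W,W)=1$ and $u(W,J)=0$. If $-tW\le Y\le tW$, then $\|u(W,Y)\|\le t$.
\item[(ii)] If $m\geq0$ and $0\le Y_r\le t_rW$ for $r\in\{0,\ldots,m\}$, then
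$$
0\le(-1)^m\partial_{Y_1}\cdots\partial_{Y_m}u(W,Y_0)\le m!\,t_0t_1\cdots t_m.
$$
\item[(iii)] If $g\in U(1,n)$ and $\|gWg^*\|<1$, then $\alpha_g(u(W,Y))=u(gWg^*,gYg^*)$.
\item[(iv)] For $x:=u(W,Y)$ and $i\in\{1,\ldots,n\}$,
$$
\|xs_i-s_ix\|\le(n+1)^2\big(\|Y\|+\|W\|\,\|x\|\big).
$$
\item[(v)] $\displaystyle\omega_\zeta(u(W,Y))=\frac{(1,\zeta)Y(1,\zeta)^*}{(1,\zeta)W(1,\zeta)^*}$ for $\zeta\in\Sp_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $R:=L_{J+W}^{-1}$. The two equalities in (i) follow from $L_J(1)=0$. By Lemmas \ref{L} and \ref{inverse}, $u(W,Y)\ge0$ if $Y\geq0$, and this gives the estimate in (i).

Under the hypothesis of (ii), the map $T_r:=R\circ L_{Y_r}$ is completely positive and $T_r(1)\le t_r$. Since $\partial_BR=-R\circ L_B\circ R$, we have
$$
(-1)^m\partial_{Y_1}\cdots\partial_{Y_m}u(W,Y_0)=\sum_\pi T_{\pi(1)}\cdots T_{\pi(m)}T_0(1),
$$
where $\pi$ runs over the permutations of $\{1,\ldots,m\}$. This proves (ii).

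The element $x=u(W,Y)$ is the unique solution of
\begin{equation}\label{eq}
L_{J+W}(x)=L_Y(1).
\end{equation}
Apply $\alpha_g$ to \eqref{eq} and use Lemma \ref{L}(iii). The factors $d_g^{-1}$ cancel, and $gJg^*=J$, so that $L_{J+gWg^*}(\alpha_g(x))=L_{gYg^*}(1)$. This is (iii). Equation \eqref{eq} also reads $x-\rho(x)=L_Y(1)-L_W(x)$. Since $xs_i-s_ix=(x-\rho(x))s_i$, we obtain (iv). Finally, (v) follows by applying $\omega_\zeta$ to \eqref{eq}, because $(1,\zeta)J(1,\zeta)^*=0$.
\end{proof}

A function $f:\cP\to\RR$ is {\it completely monotone} if it is smooth and $(-1)^m\partial_{Y_1}\cdots\partial_{Y_m}f\geq0$ for all $m\geq0$ and $Y_1,\ldots,Y_m\in\cP$.

\begin{definition}\label{admissible}
A function $\Lambda:\cP\times\Herm\to\RR$ is an admissible kernel if
\begin{enumerate}
\item[(a)] $\Lambda(W,Y)$ is linear in $Y$, and completely monotone in $W$ when $Y\geq0$;
\item[(b)] $\Lambda(tW,tY)=\Lambda(W,Y)$ for $t>0$;
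\item[(c)] $\Lambda(W,W)=1$ and $\Lambda(W,J)=0$.
\end{enumerate}
\end{definition}

The admissible kernels form a convex set $\cM$, on which $PU(1,n)$ acts by
$$
(g\cdot\Lambda)(W,Y):=\Lambda\big(g^{-1}W(g^{-1})^*,\,g^{-1}Y(g^{-1})^*\big).
$$
For $\zeta\in\Sp_n$, let $\Lambda_\zeta(W,Y)$ be the quotient in Lemma \ref{u}(v). We use the same symbols for automorphisms and states of a $C^*$-algebra and for their normal extensions to the bidual.

\begin{theorem}\label{kernel}
There is a function $\boldsymbol\Lambda:\cP\times\Herm\to Z(\cO_n^{**})$ such that
\begin{enumerate}
\item[(i)] $\psi\circ\boldsymbol\Lambda\in\cM$ for every normal state $\psi$ of $Z(\cO_n^{**})$;
\item[(ii)] $\alpha_g(\boldsymbol\Lambda(W,Y))=\boldsymbol\Lambda(gWg^*,gYg^*)$ for every $g\in U(1,n)$;
\item[(iii)] $\omega_\zeta\circ\boldsymbol\Lambda=\Lambda_\zeta$ for every $\zeta\in\Sp_n$.
\end{enumerate}
\end{theorem}

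\begin{proof}
For $N\in\NN$ with $e^N>\|W\|$, set
$$
u_N(W,Y):=\frac1N\int_N^{2N}u(e^{-\tau}W,e^{-\tau}Y)\,d\tau.
$$
The bounds in Lemma \ref{u}(i) and (ii) do not change when all the matrices are multiplied by the same positive number. In particular, the sequence $\{u_N(W,Y)\}$ is bounded. Fix a free ultrafilter on $\NN$, and let $\boldsymbol\Lambda(W,Y)\in\cO_n^{**}$ be the $w^*$-limit of this sequence along it. By Lemma \ref{u}(iv), the commutator of $u_N(W,Y)$ with $s_i$ is $O(e^{-N})$ in norm. So the self-adjoint element $\boldsymbol\Lambda(W,Y)$ commutes with each $s_i$, and is central. Items (ii) and (iii) follow from Lemma \ref{u}(iii) and (v).

To prove (i), extend $\psi$ to a normal state of $\cO_n^{**}$. Linearity in $Y$ and condition (c) are clear. Replacing $(W,Y)$ by $(tW,tY)$ shifts the interval of integration by $\log t$, so that
$$
\|u_N(tW,tY)-u_N(W,Y)\|=O(1/N).
$$
This gives (b). Let $Y\geq0$. Positive matrices span $\Herm$, so Lemma \ref{u}(ii) shows that every derivative of $\psi(u_N(\cdot,Y))$ is bounded on compact subsets of $\cP$, uniformly for large $N$. By the Arzel\`a-Ascoli theorem, these functions converge along the ultrafilter together with all their derivatives. The inequalities of Lemma \ref{u}(ii) pass to the limit and give (a).
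\end{proof}

\bigskip

\section{Completely monotone kernels and measures on the sphere}

In this section, which involves no operator algebras, we associate with each admissible kernel a probability measure on $\Sp_n$.

Put $\langle\theta,B\rangle:=\tr(\theta B)$ for $\theta,B\in\Herm$, and consider the compact convex sets
$$
\cD:=\{\theta\in\Herm:\ \theta\geq0,\ \tr\theta=1\},\qquad \cK:=\{\theta\in\cD:\ \langle\theta,J\rangle=0\}.
$$
The group $PU(1,n)$ acts on $\cK$ by
$$
g\cdot\theta:=\frac{(g^{-1})^*\theta g^{-1}}{j_g(\theta)},\qquad\text{where}\quad j_g(\theta):=\tr\big((g^{-1})^*\theta g^{-1}\big)>0.
$$
The sphere embeds equivariantly in $\cK$ by $\zeta\mapsto\theta_\zeta:=\frac12(1,\zeta)^*(1,\zeta)$. Define
$$
Q(\theta,\theta'):=\tr(J\theta J\theta'),\qquad q(\theta):=Q(\theta,\theta).
$$
Then $Q$ is a symmetric real bilinear form on $\Herm$. Since $g^{-1}J(g^{-1})^*=J$, we have
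\begin{equation}\label{Q}
Q(g\cdot\theta,g\cdot\theta')=\frac{Q(\theta,\theta')}{j_g(\theta)\,j_g(\theta')},\qquad\theta,\theta'\in\cK.
\end{equation}

\begin{lemma}\label{geometry}
The following statements hold.
\begin{enumerate}
\item[(i)] $Q\geq0$ on $\cK\times\cK$, and $Q(\theta,\theta')=0$ if and only if $\theta=\theta'=\theta_\zeta$ for some $\zeta\in\Sp_n$.
\item[(ii)] There is a Borel map $\cK\ni\theta\mapsto p_\theta\in\Prob(\Sp_n)$ such that $p_{g\cdot\theta}=g_*p_\theta$ and $p_{\theta_\zeta}=\delta_\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The elements of $\cK$ are the matrices $\theta=\frac12\begin{pmatrix}1&x\\ x^*&T\end{pmatrix}$ with $T\geq x^*x$ and $\tr T=1$. In particular, $\|x\|\le1$. With the same notation for $\theta'$, we have $\tr(TT')\geq|xx'^*|^2$, and therefore
$$
4Q(\theta,\theta')=1-2\operatorname{Re}(xx'^*)+\tr(TT')\geq|1-xx'^*|^2.
$$
If the left side vanishes, then $x=x'$ is a unit vector, which forces $T=T'=x^*x$. The converse is clear, and (i) follows.

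Let $\sigma$ be the rotation invariant probability measure on $\Sp_n$. Set $p_{\theta_\zeta}:=\delta_\zeta$. If $q(\theta)>0$, then $\zeta\mapsto Q(\theta,\theta_\zeta)$ is continuous and strictly positive by (i), and we let $p_\theta$ be the probability measure proportional to $Q(\theta,\theta_\zeta)^{-n}\,d\sigma(\zeta)$.

It remains to check equivariance when $q(\theta)>0$. Write $(1,\zeta)g^{-1}=t\,(1,g\cdot\zeta)$, and let $z:=g^{-1}\cdot0=c/a$. Since $g^{-1}=Jg^*J$, we have $t=\bar a(1-\zeta z^*)$. Hence
$$
j_g(\theta_\zeta)^{-n}=|t|^{-2n}=\left(\frac{1-\|z\|^2}{|1-\zeta z^*|^2}\right)^n
$$
is the invariant Poisson kernel of the ball at $z$. The Poisson integral commutes with the automorphisms of the ball \cite[Theorem 3.3.8]{Ru}, so that
$\int f\,d\sigma=\int f(g\cdot\zeta)\,j_g(\theta_\zeta)^{-n}\,d\sigma(\zeta)$ for $f\in C(\Sp_n)$. Together with \eqref{Q}, this gives
$$
\int f(\zeta)\,Q(g\cdot\theta,\theta_\zeta)^{-n}\,d\sigma(\zeta)=j_g(\theta)^n\int f(g\cdot\zeta)\,Q(\theta,\theta_\zeta)^{-n}\,d\sigma(\zeta).
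$$
After normalization, we obtain $p_{g\cdot\theta}=g_*p_\theta$.
\end{proof}

We need the Bernstein-Hausdorff-Widder-Choquet theorem (see \cite{Ch}, \cite[Theorem 2.2]{SS}). It asserts that a completely monotone function on an open convex cone in a finite dimensional space is the Laplace transform of a unique positive measure on the closed dual cone. The closed dual cone of $\cP$ is the cone of positive semidefinite matrices.

\begin{proposition}\label{representation}
For each $\Lambda\in\cM$, there are a Borel probability measure $\mu$ on $\cK$ and a Borel map $\kappa:\cK\to\cK$ such that
\begin{equation}\label{rep}
\Lambda(W,Y)=\int_\cK\frac{\langle\kappa(\theta),Y\rangle}{\langle\theta,W\rangle}\,d\mu(\theta),\qquad W\in\cP,\ Y\in\Herm.
\end{equation}
The $\Herm$-valued measure $\kappa\,d\mu$ is uniquely determined by \eqref{rep}. Moreover, for every polynomial $F$ on $\Herm$, with differential $dF$,
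\begin{equation}\label{stationary}
\int_\cK dF_\theta\big(\kappa(\theta)-\theta\big)\,d\mu(\theta)=0.
\end{equation}
\end{proposition}

\begin{proof}
Let $Y\geq0$, and let $m_Y$ be the positive measure on $\{\theta\geq0\}$ for which $\Lambda(W,Y)=\int e^{-\langle\theta,W\rangle}dm_Y(\theta)$. It is finite on bounded sets. The function $\Lambda(\cdot,Y)$ is homogeneous of degree $-1$, so uniqueness gives $m_Y(tA)=t\,m_Y(A)$ for all Borel sets $A$ and $t>0$. Hence $m_Y(\{0\})=0$ and, in the polar coordinates $(0,\infty)\times\cD$, we have $m_Y=dr\otimes\mu_Y$ for a finite positive measure $\mu_Y$ on $\cD$. Integrating in $r$, we obtain
$$
\Lambda(W,Y)=\int_\cD\frac{d\mu_Y(\theta)}{\langle\theta,W\rangle}.
$$
A finite signed measure on $\cD$ is determined by these integrals. Indeed, taking $W=I+tB$ and expanding in $t$, we recover the integrals of all the functions $\langle\theta,B\rangle^r$, and the powers of linear forms span the polynomials. It follows that $Y\mapsto\mu_Y$ extends to a linear map on $\Herm$, that the formula above holds for all $Y$, and that $\mu_J=0$.

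The measure $\mu:=\mu_I$ has mass $\Lambda(I,I)=1$, and $0\le\mu_Y\le\|Y\|\mu$ for $Y\geq0$. By the Radon-Nikodym theorem, $d\mu_Y=\langle\kappa,Y\rangle\,d\mu$ for a Borel map $\kappa:\cD\to\Herm$. Testing with $I$, with $J$, and with a countable dense set of positive matrices, we see that $\kappa(\theta)\in\cK$ almost everywhere. We may assume that this holds everywhere. We have proved \eqref{rep}, with $\cD$ as domain of integration, and the uniqueness statement.

Now use the condition $\Lambda(W,W)=1$ for $W=I+tB$, with $t\neq0$ small. It says that
$$
\int_\cD\frac{\langle\kappa(\theta)-\theta,B\rangle}{1+t\langle\theta,B\rangle}\,d\mu(\theta)=0.
$$
Expanding in $t$, we obtain \eqref{stationary}, with domain $\cD$, for $F=\langle\cdot,B\rangle^{r}$, $r\geq1$, and hence for all polynomials. Finally, take $F=\langle\cdot,J\rangle^2$. Since $\langle\kappa(\theta),J\rangle=0$, we get $\int\langle\theta,J\rangle^2d\mu=0$. Therefore, $\mu$ is carried by $\cK$.
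\end{proof}

As a guide to the next proof, one can picture a path running to infinity in the cone over $\cK$, with direction $\theta$ and with velocity in the direction $\kappa(\theta)$. The measure $\mu$ records the time spent in each direction, when time is the logarithm of the trace. That clock is not invariant under $U(1,n)$, but $\frac12\log q$ is.

\begin{theorem}\label{measure}
There is an affine map $\beta:\cM\to\Prob(\Sp_n)$ such that $\beta(g\cdot\Lambda)=g_*\beta(\Lambda)$ for all $g\in PU(1,n)$, and $\beta(\Lambda_\zeta)=\delta_\zeta$ for all $\zeta\in\Sp_n$.
\end{theorem}

\begin{proof}
Let $\Lambda\in\cM$, and let $\mu$ and $\kappa$ be as in Proposition \ref{representation}. Define a positive measure $\nu_\Lambda$ on $\cK$ by $d\nu_\Lambda:=w\,d\mu$, where
$$
w(\theta):=\frac{Q(\theta,\kappa(\theta))}{q(\theta)}\quad\text{if }q(\theta)>0,\qquad w(\theta):=1=\tr\kappa(\theta)\quad\text{if }q(\theta)=0.
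$$
For each fixed $\theta$, this expression is linear in $\kappa(\theta)$. By the uniqueness of $\kappa\,d\mu$, the measure $\nu_\Lambda$ is well defined and depends affinely on $\Lambda$.

First, we show that $\nu_\Lambda$ is a probability measure. Apply \eqref{stationary} to $F=\phi\circ q$, where $\phi$ is a polynomial in one variable. We get
$$
\int_\cK\phi'(q(\theta))\,\big(Q(\theta,\kappa(\theta))-q(\theta)\big)\,d\mu(\theta)=0.
$$
By the Weierstrass theorem, $\phi'$ can be replaced by any continuous function on $q(\cK)\subset[0,\infty)$. Hence, for every $\eta>0$,
$$
\int_\cK\frac{Q(\theta,\kappa(\theta))}{q(\theta)+\eta}\,d\mu(\theta)=\int_\cK\frac{q(\theta)}{q(\theta)+\eta}\,d\mu(\theta)\le1.
$$
Both integrands are nonnegative and increase as $\eta$ decreases to $0$. The monotone convergence theorem shows that $Q(\theta,\kappa(\theta))=0$ almost everywhere on $\{q=0\}$, and then that $\nu_\Lambda(\{q>0\})=\mu(\{q>0\})$. Thus $\nu_\Lambda(\cK)=1$. Moreover, Lemma \ref{geometry}(i) implies that
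\begin{equation}\label{frozen}
\kappa(\theta)=\theta\quad\text{for $\mu$-almost every }\theta\in\{q=0\}.
\end{equation}

Next, we prove that $\nu_{g\cdot\Lambda}=g_*\nu_\Lambda$. By \eqref{rep},
$$
(g\cdot\Lambda)(W,Y)=\int_\cK\frac{\langle g\cdot\kappa(\theta),Y\rangle}{\langle g\cdot\theta,W\rangle}\,h(\theta)\,d\mu(\theta),\qquad\text{where}\quad h(\theta):=\frac{j_g(\kappa(\theta))}{j_g(\theta)}.
$$
So $g\cdot\Lambda$ is represented by the measure $\mu':=g_*(h\mu)$ and the map $\kappa'(g\cdot\theta):=g\cdot\kappa(\theta)$. Let $w'$ be the corresponding density. By \eqref{Q}, the set $\{q>0\}$ is invariant, and on it we have
$$
w'(g\cdot\theta)=\frac{Q(g\cdot\theta,g\cdot\kappa(\theta))}{Q(g\cdot\theta,g\cdot\theta)}=\frac{w(\theta)}{h(\theta)}.
$$
On $\{q=0\}$ the same equality holds almost everywhere, since $h=1$ there by \eqref{frozen}. Consequently, $w'\mu'=g_*(w\mu)$, as claimed.

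Now set $\beta(\Lambda):=\int_\cK p_\theta\,d\nu_\Lambda(\theta)$. This map is affine, and it is equivariant by Lemma \ref{geometry}(ii). The kernel $\Lambda_\zeta$ is represented by the point mass at $\theta_\zeta$, with $\kappa(\theta_\zeta)=\theta_\zeta$. Hence $\beta(\Lambda_\zeta)=\delta_\zeta$.
\end{proof}

\bigskip

\section{The boundary map and amenability of the action of $\AB$}

In this section, we return to an arbitrary ${\bf n}\in\NN^k$ and prove the main results of the paper.

\begin{theorem}\label{boundary}
There is a unital completely positive map $\Theta:C(\bd)\to Z(\bO^{**})$ such that
$$
\alpha_g(\Theta(f))=\Theta(g\cdot f)\quad\text{and}\quad\omega_\zeta(\Theta(f))=f(\zeta)
$$
for all $g\in\AB$, $f\in C(\bd)$, and $\zeta\in\bd$.
\end{theorem}

\begin{proof}
Consider first a single factor $\cO_n$, and put $Z:=Z(\cO_n^{**})$. By Theorems \ref{kernel} and \ref{measure}, for each $f\in C(\Sp_n)$,
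$$
\psi\mapsto\int_{\Sp_n}f\,d\beta(\psi\circ\boldsymbol\Lambda)
$$
is a bounded affine function on the normal states of $Z$. It extends to a bounded linear functional on the predual of $Z$, so it is the evaluation at a unique element $\Theta_n(f)\in Z$. The map $\Theta_n$ is linear, unital, and positive, hence completely positive. Theorem \ref{kernel}(ii) says that $\psi\circ\alpha_g\circ\boldsymbol\Lambda=g^{-1}\cdot(\psi\circ\boldsymbol\Lambda)$. Since $\beta$ is equivariant,
$$
\psi\big(\alpha_g(\Theta_n(f))\big)=\int_{\Sp_n}f(g^{-1}\cdot\zeta)\,d\beta(\psi\circ\boldsymbol\Lambda)(\zeta)=\psi\big(\Theta_n(g\cdot f)\big).
$$
We also have $\omega_\zeta(\Theta_n(f))=\int f\,d\beta(\Lambda_\zeta)=f(\zeta)$.

In the general case, let $\iota_i:\cO_{n_i}^{**}\to\bO^{**}$ be the normal extension of the inclusion of the $i$-th factor. Its range commutes with the other factors, so it maps the center into the center. As $Z(\bO^{**})$ is commutative, the formula
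$$
\Theta(f_1\otimes\cdots\otimes f_k):=\iota_1(\Theta_{n_1}(f_1))\cdots\iota_k(\Theta_{n_k}(f_k))
$$
defines a unital completely positive map on $C(\bd)$. The $j$-th factor $PU(1,n_j)$ fixes the range of $\iota_i$ pointwise when $i\neq j$, so $\Theta$ is equivariant for the product of these groups. It is equivariant for $\Sigma$ because the same map $\Theta_n$ is used for all the factors with $n_i=n$. Finally, the pure state $\omega_\zeta$ is multiplicative on the center, which gives $\omega_\zeta(\Theta(f))=f(\zeta)$.
\end{proof}

We use three known facts about amenable actions.
\begin{enumerate}
\item[(A)] If $P$ is a closed amenable subgroup of a locally compact group $G$ and $G/P$ is compact, then $G$, and hence each of its closed subgroups, acts amenably on $G/P$ (see \cite{AD2}).
\item[(B)] If $H$ acts amenably on a unital $C^*$-algebra $A$, then some net of test functions $H\to A$ converges to $1$ in norm, uniformly on compact sets. This is part of the approximation property established in \cite[Theorem 3.2]{OS}.
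\item[(C)] For an amenable action, the full and reduced crossed products coincide, and they are nuclear if the algebra is nuclear (see \cite{BEW}).
\end{enumerate}
Fact (B) is needed only for the ``only if'' part of the next theorem.

\begin{theorem}\label{main}
Let $H$ be a locally compact group and let $H\to\AB$ be a continuous homomorphism. The induced action of $H$ on $\bO$ is amenable if and only if the induced action on $\bd$ is amenable. In particular, $\AB$ and all its closed subgroups act amenably on $\bO$.
\end{theorem}

\begin{proof}
An equivariant unital completely positive map carries test functions to test functions, and it preserves uniform norm convergence to $1$.

The canonical normal surjection $\bO^{**}\to(\bO)''_\alpha$ is $H$-equivariant and maps the center into the center. Composing it with $\Theta$, we obtain an equivariant unital completely positive map from $C(\bd)$ to the center of $(\bO)''_\alpha$. Hence amenability on $\bd$ implies amenability on $\bO$. The converse follows in the same way from (B) and the map $E$ of \eqref{E}.

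The group $\AB$ is transitive on $\bd$. The stabilizer of a point is a finite extension of a product of minimal parabolic subgroups of the groups $PU(1,n_i)$. These are compact extensions of solvable groups, so the stabilizer is amenable. The last assertion now follows from (A).
\end{proof}

\begin{corollary}\label{nuclear}
Let $H$ be a closed subgroup of $\AB$. Then the following statements hold.
\begin{enumerate}
\item[(i)] The full and reduced crossed products of $\bO$ by $H$ coincide and are nuclear.
\item[(ii)] If $(\pi,U)$ is a covariant representation of $(\bO,H)$ with $\pi$ unital, then $U$ is weakly contained in the regular representation of $H$.
\item[(iii)] The automorphism $\alpha_g$ is outer for every $g\in H\setminus\{e\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Item (i) follows from (C). Hence $(\pi,U)$ integrates to a representation of the reduced crossed product. This algebra contains $C^*_r(H)$, since $\bO$ is unital, and (ii) follows. An inner automorphism fixes the center of the bidual pointwise. Since $\Theta$ is injective and $\AB$ acts faithfully on $\bd$, we obtain (iii).
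\end{proof}

Item (iii) is well known when $k=1$. The next result shows that the passage to the bidual in Theorem \ref{boundary} cannot be replaced by the choice of a commutative subalgebra.

\begin{proposition}\label{no-comm}
Assume that $n_i\geq2$ for all $i$. Then every commutative $C^*$-subalgebra of $\bO$ which is invariant under $\AB$ is contained in $\CC1$.
\end{proposition}

\begin{proof}
Let $C$ be such a subalgebra and let $G_0:=\prod_iPU(1,n_i)$. The group $G_0$ contains $U:=\prod_iU(n_i)$, acting linearly on the generators, and hence the gauge torus $\TT^k$. Let $\tau=\tau_1\otimes\cdots\otimes\tau_k$ be the product of the canonical KMS states of the Cuntz algebras. It is faithful, and if $x$ is homogeneous of degree $(m_1,\ldots,m_k)$ for the gauge torus, then
$$
\tau(x^*x)=n_1^{m_1}\cdots n_k^{m_k}\,\tau(xx^*).
$$
The algebra $C$ is the closed span of its homogeneous elements, and these are normal. So only degrees with $\prod_in_i^{m_i}=1$ occur in $C$, and the elements $(n_1^{\sqrt{-1}\,t},\ldots,n_k^{\sqrt{-1}\,t})$, $t\in\RR$, of the gauge torus act trivially on $C$. The kernel of the action of $G_0$ on $C$ is thus a normal subgroup containing an element all of whose coordinates are nontrivial. The factors of $G_0$ are simple and nonabelian, so this kernel is $G_0$. It remains to show that the fixed point algebra $F$ of $G_0$ is $\CC1$.

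Let $\zeta\in\bd$ have all its components equal to $(1,0,\ldots,0)$. Consider in each factor the matrix
$$
g_t:=\begin{pmatrix}\cosh t&\sinh t\\ \sinh t&\cosh t\end{pmatrix}\oplus I.
$$
The element $\alpha_{g_t}(s_1)$ is a norm convergent power series in $s_1$ with constant term $\tanh t$. Hence $\tau_i(\alpha_{g_t}(s_1))=\tanh t\to1$ as $t\to\infty$. By the characterization of Cuntz states in Section 1, $\tau\circ\alpha_{(g_t,\ldots,g_t)}$ converges to $\omega_\zeta$ in the $w^*$-topology. Therefore $\tau=\omega_\zeta$ on $F$.

Averaging over $U$, we see that each element of $F$ is a norm limit of $U$-invariant elements of the matrix subalgebras $\bigotimes_iM_{n_i}(\CC)^{\otimes m}$, $m\in\NN$. On such a subalgebra, $\omega_\zeta$ is the vector state given by the tensor product of the first basis vectors. This vector spans a weight space for the diagonal torus of $U$, so it is an eigenvector for all $U$-invariant elements. Hence $\omega_\zeta$ is multiplicative on $F$. Thus the faithful state $\tau$ is multiplicative on $F$, and $F=\CC1$.
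\end{proof}

\bigskip

\section{Homogeneous row isometries}

In this section, we apply the boundary map to individual representations, and characterize the universal model by its symmetries. Homogeneous row contractions were studied by Popescu in \cite{Po-unitary}.

\begin{theorem}\label{symmetry}
Let $\pi$ be a factor representation of $\bO$. Then the group
$$
G_\pi:=\{g\in\AB:\ \pi\circ\alpha_g\text{ is quasi-equivalent to }\pi\}
$$
preserves a probability measure on $\bd$, and its closure in $\AB$ is amenable.
\end{theorem}

\begin{proof}
The central support $z$ of $\pi$ is a minimal projection of $Z(\bO^{**})$, and it is fixed by $G_\pi$. So there is a probability measure $m$ on $\bd$ with
$$
z\,\Theta(f)=\Big(\int f\,dm\Big)z,\qquad f\in C(\bd),
$$
and $m$ is invariant under $G_\pi$ by Theorem \ref{boundary}. It is then invariant under the closure $H$ of $G_\pi$, which acts amenably on $\bd$ by (A). Integrating test functions against $m$, we obtain compactly supported continuous positive definite functions on $H$ which converge to $1$ uniformly on compact sets. Hence $H$ is amenable.
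\end{proof}

Let ${\bf V}=(V_1,\ldots,V_k)$ be a tuple of row isometries $V_i=(V_{i,1},\ldots,V_{i,n_i})$ on $\cH$. It is {\it doubly commuting} if the entries of $V_i$ commute with those of $V_j$ and with their adjoints whenever $i\ne j$. Given a subgroup $\Gamma$ of $\prod_iPU(1,n_i)$, we say that ${\bf V}$ is {\it $\Gamma$-homogeneous} if $(\varphi_{g_1}(V_1),\ldots,\varphi_{g_k}(V_k))$ is unitarily equivalent to ${\bf V}$ for every $(g_1,\ldots,g_k)\in\Gamma$.

\begin{theorem}\label{homogeneous}
Let $\Gamma$ be a subgroup of $\prod_iPU(1,n_i)$ whose projection to each factor has non-amenable closure; for instance, the whole group. Let ${\bf V}$ be a doubly commuting tuple of row isometries which generates a factor. Then ${\bf V}$ is $\Gamma$-homogeneous if and only if it is unitarily equivalent to ${\bf S}\otimes I$ for the identity $I$ on some Hilbert space.
\end{theorem}

\begin{proof}
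The tuple ${\bf S}\otimes I$ is homogeneous by \cite[Theorem 3.9]{Po-polyball}. Conversely, assume that ${\bf V}$ is $\Gamma$-homogeneous. Let $M_i$ be the von Neumann algebra generated by the entries of $V_i$. These algebras commute and generate a factor, so each of them is a factor.

By the Wold decomposition \cite{Po-dilation}, $V_i$ is the direct sum of a multiple of the left creation operators and a row isometry which satisfies the Cuntz relation. The projection onto the second summand is the strong limit of $\Phi_{V_i}^m(I)$, and it lies in the center of $M_i$. So only one summand is present. If it were the second, $V_i$ would define a factor representation of $\cO_{n_i}$ whose unitary equivalence class is fixed by the $i$-th projection of $\Gamma$. This contradicts Theorem \ref{symmetry}.

Hence each $V_i$ is a multiple of the left creation operators, which generate all the bounded operators on their Fock space. We can therefore write $\cH$ as the tensor product of the first Fock space and a Hilbert space $\cH'$, in such a way that $V_2,\ldots,V_k$ act only on $\cH'$. Induction on $k$ finishes the argument.
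\end{proof}

The identity representation of $C^*({\bf S})$ is irreducible, and its class is fixed by all of $\AB$. Thus Theorems \ref{boundary} and \ref{symmetry} do not hold for the Cuntz-Toeplitz algebra in place of $\bO$.

\bigskip

\section{Crossed products and classification of the actions of discrete groups}

In this section, we assume that $n_i\geq2$ for all $i$. Then $\bO$ is a unital Kirchberg algebra, that is, it is separable, nuclear, simple, and purely infinite. We combine Theorem \ref{main} with known structure and classification theorems.

\begin{theorem}\label{crossed}
Let $\Gamma$ be a countable subgroup of $\AB$, endowed with the discrete topology. Then $\bO\rtimes_r\Gamma$ is simple and purely infinite. It is nuclear if and only if $\Gamma$ acts amenably on $\bd$. In particular, if $\Gamma$ is discrete in $\AB$, then $\bO\rtimes\Gamma=\bO\rtimes_r\Gamma$ is a Kirchberg algebra.
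\end{theorem}

\begin{proof}
The action is outer by Corollary \ref{nuclear}(iii). The reduced crossed product of a purely infinite simple algebra by an outer action of a discrete group is simple \cite{Ki} and purely infinite \cite{KK}. For a discrete group acting on a nuclear algebra, the reduced crossed product is nuclear if and only if the action is amenable \cite{AD1}. Now apply Theorem \ref{main} and Corollary \ref{nuclear}(i).
\end{proof}

Two actions $\alpha$ and $\gamma$ of a discrete group $\Gamma$ on unital $C^*$-algebras $A$ and $B$ are {\it cocycle conjugate} if there are an isomorphism $\phi:A\to B$ and unitaries $v_g\in B$ such that
$$
v_{gh}=v_g\gamma_g(v_h),\qquad\phi\circ\alpha_g\circ\phi^{-1}=\operatorname{Ad}(v_g)\circ\gamma_g,\qquad g,h\in\Gamma.
$$
We use the following two theorems.
\begin{enumerate}
\item[(D)] (Gabe and Szab\'o \cite{GS}.) Let $\Gamma$ be a countable exact group with amenable outer actions on unital Kirchberg algebras $A$ and $B$. If an invertible element of $KK^\Gamma(A,B)$ carries the class of the unital inclusion $\CC\to A$ to that of $\CC\to B$, then the actions are cocycle conjugate.
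\item[(E)] (Higson and Kasparov \cite{HK}; Meyer and Nest \cite[Theorem 8.5]{MN}.) Let $\Gamma$ be a countable torsion-free group with the Haagerup property, acting on separable $C^*$-algebras $A$ and $B$. An element of $KK^\Gamma(A,B)$ is invertible whenever its image in $KK(A,B)$ is invertible.
\end{enumerate}
Every discrete subgroup of $\AB$ is exact, because it acts amenably on the compact space $\bd$ (see \cite{AD2}). It has the Haagerup property, because the groups $PU(1,n)$ have it, and the property passes to finite products, finite extensions, and closed subgroups (see \cite{CCJJV}).

\begin{theorem}\label{classification}
Let $\Gamma$ be a torsion-free discrete subgroup of $\AB$, and let $\gamma$ be any amenable outer action of $\Gamma$ on $\bO$. Then $\gamma$ is cocycle conjugate to $\alpha|_\Gamma$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\gamma$ and $\alpha|_\Gamma$ are joined by a point-norm continuous path of actions;
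\item[(ii)] $k=1$ and $\Gamma$ is free;
\item[(iii)] $\gcd(n_1-1,\ldots,n_k-1)=1$.
\end{enumerate}
In case {\rm(iii)}, both $\bO$ and $\bO\rtimes_\alpha\Gamma$ are isomorphic to $\cO_2$.
\end{theorem}

\begin{proof}
By Theorem \ref{main} and Corollary \ref{nuclear}(iii), $\alpha|_\Gamma$ is amenable and outer. So it suffices to find a $KK^\Gamma$-equivalence as in (D).

In case (i), the path defines an action of $\Gamma$ on $C([0,1],\bO)$. The evaluations at $0$ and $1$ are unital equivariant homomorphisms, and they are $KK$-equivalences. By (E), they are $KK^\Gamma$-equivalences. Composing the inverse of one with the other, we obtain the required element.

The group $\Aut(\cO_n)$ is path connected \cite{Da}. In case (ii), we can therefore join $\alpha_g$ to $\gamma_g$ for each free generator $g$, and we are in case (i).

In case (iii), the K\"unneth formula gives $K_*(\bO)=0$, so that $\bO\simeq\cO_2$ by the Kirchberg-Phillips theorem \cite{Ph}. In particular, $\bO$ is $KK$-equivalent to $0$. By (E), it is $KK^\Gamma$-equivalent to $0$ for each of the two actions. Hence the zero element is a $KK^\Gamma$-equivalence between them, and it trivially matches the classes of the units. By descent, the unital Kirchberg algebra $\bO\rtimes_\alpha\Gamma$ is $KK$-equivalent to $0$, so it is isomorphic to $\cO_2$ as well.
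\end{proof}

Every countable free group embeds as a discrete subgroup of $SU(1,1)$, and $g\mapsto g\oplus I$ embeds $SU(1,1)$ as a closed subgroup of $PU(1,n)$ when $n\geq2$. So case (ii) covers all countable free groups. Case (iii), with ${\bf n}=(2)$, covers the fundamental groups of all complete complex hyperbolic surfaces, as well as those of hyperbolic Riemann surfaces. We end with the example from the Introduction.

\begin{corollary}
The formulas
$$
\alpha_\pm(s_1)=(1\pm i+is_1)^{-1}\big((1\mp i)s_1-i\big),\qquad\alpha_\pm(s_2)=(1\pm i+is_1)^{-1}s_2
$$
define automorphisms $\alpha_+$ and $\alpha_-$ of $\cO_2$ which generate an amenable outer action of the free group of rank two. Every amenable outer action of this group on $\cO_2$ is cocycle conjugate to it, and the crossed product is isomorphic to $\cO_2$.
\end{corollary}

\begin{proof}
The matrices $\begin{pmatrix}1&2\\0&1\end{pmatrix}$ and $\begin{pmatrix}1&0\\2&1\end{pmatrix}$ freely generate a discrete subgroup of $SL_2(\RR)$. Conjugation by $\begin{pmatrix}1&-i\\1&i\end{pmatrix}$ carries them to the matrices
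$$
g_\pm:=\begin{pmatrix}1\pm i&-i\\ i&1\mp i\end{pmatrix}\in SU(1,1).
$$
Hence $g_+\oplus1$ and $g_-\oplus1$ freely generate a discrete subgroup of $PU(1,2)$, and $\alpha_\pm=\alpha_{g_\pm\oplus1}$. Now apply Theorem \ref{main}, Corollary \ref{nuclear}(iii), and Theorem \ref{classification}.
\end{proof}

\bigskip

\end{document}
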